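\documentclass[10pt,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bz}{\boldsymbol{\zeta}}

\begin{document}

\title{Weaving flocks and their breakdown in random delay coupled swarms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how a planar swarm of self-propelled particles with random pairwise delays travels, without collapsing it onto its center of mass. For coupling $a$ and mean delay $\mu_\tau$, mean field theory predicts a rigid flock of speed $\sqrt{1-a\mu_\tau}$ that is stable when the delays are short. We prove that this flock is linearly unstable at every coupling once the number of particles exceeds an explicit bound. For large swarms at strong coupling, with $a\mu_\tau$ fixed, we prove that almost every initial state leads either to a ring or to a weaving flock, whose particles oscillate across the direction of travel. The weaving flock has limiting speed $\sqrt{1-3a\mu_\tau}$ and disappears abruptly at $a\mu_\tau=1/4$, at half the speed of a free particle. These laws hold for every delay distribution of finite variance.
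\end{abstract}

\maketitle

Groups of animals and teams of mobile robots can travel together, mill about a fixed point, or circle as a compact cluster. The outcome often depends on how quickly information passes between their members. A standard model of this behavior consists of self-propelled particles joined by linear attraction. It has been studied with noise \cite{Erdmann} and with communication delay \cite{Forgoston,MierTRO}, and it has served as a controller in robot experiments \cite{Szw}.

In the absence of delay, the traveling state is well understood. Popovici \cite{Popovici} proved that it is stable in the plane, although oscillations across the direction of motion decay only as $t^{-1/2}$. Erdmann, Ebeling and Mikhailov \cite{Erdmann} had shown that noise excites these oscillations and can destroy the flock.

With delays, the theory of the traveling state has rested on a mean field approximation that places all particles at the center of mass. For random delays of mean $\mu_\tau$ and variance $\sigma_\tau^2$, Mier-y-Teran-Romero, Lindley and Schwartz \cite{MLS} obtained a rigid flock of speed $\sqrt{1-a\mu_\tau}$, where $a$ is the coupling strength. They found it stable for $a\mu_\tau<1$ and $a(\mu_\tau^2+\sigma_\tau^2)<2$, and contrasted its dependence on low moments with Hopf bifurcations, which involve all moments. Simulations with a single delay found this flock to be very fragile \cite{MierTRO}. Later work went beyond the mean field for the ring and rotating states with a single delay, first by a second moment closure \cite{EPL} and then by an exact linear analysis of large swarms \cite{Hindes}. The latter showed the importance of modes that do not move the center of mass.

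Here we treat the traveling state in the full particle system with random delays. We first prove that the rigid flock of a large swarm is unstable, even in the region where the mean field declares it stable. We then prove a global nonlinear result at strong coupling, which identifies the flock that replaces it and gives its speed and threshold. Last, we construct the corresponding flock of an infinite swarm at arbitrary coupling and short mean delay.

The model is that of Ref.~\cite{MLS}. The positions $\br_j\in\mathbb R^2$, $j=1,\dots,N$, obey
\begin{equation}\label{model}
\ddot\br_j=\left(1-|\dot\br_j|^2\right)\dot\br_j-\frac aN\sum_{l=1}^N\big(\br_j(t)-\br_l(t-\tau_{jl})\big),
\end{equation}
with $a>0$ and constant delays $\tau_{jl}=\tau_{lj}\ge0$, not all zero. We set $\tau_{jj}=0$, so the term $l=j$ vanishes. A bar denotes an average over particles or, for the delays, over all $N^2$ ordered pairs. Thus $\bR=\overline{\br}$ is the center of mass. Let $\Pi$ be the $N\times N$ matrix with all entries $1/N$, and let $P=I-\Pi$. The Frobenius norm of a matrix is written $\|\cdot\|_F$.

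A rigid flock is a solution $\br_j=\bV_0t+\mathbf d_j$ with $\bV_0\ne0$. Substituting it into Eq.~\eqref{model} and averaging over $j$ gives
\begin{equation}\label{rigid}
|\bV_0|^2=1-a\overline\tau,\qquad
\mathbf d_j-\overline{\mathbf d}=\Big(\overline\tau-\frac1N\sum_l\tau_{jl}\Big)\bV_0 .
\end{equation}
It therefore exists exactly when $a\overline\tau<1$. Small displacements $y_j$ perpendicular to $\bV_0$ decouple from the parallel ones and satisfy
\begin{equation}\label{perp}
\ddot y_j=a\overline\tau\,\dot y_j-\frac aN\sum_l\big(y_j(t)-y_l(t-\tau_{jl})\big).
\end{equation}
The first term on the right is a negative friction, present because the flock moves more slowly than a free particle. For a slow displacement common to all particles it is offset by the delayed attraction, and this is the case seen by the mean field. For displacements of zero sum the delayed terms nearly cancel among themselves, and the negative friction remains. The following result makes this precise with no assumption on how the delays are arranged.

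\medskip\noindent
\textbf{Result 1.} \emph{Let $a\overline\tau<1$ and $\eta=\overline{\tau^2}/\overline\tau^{\,2}$. If $N-1\ge50\eta$, then Eq.~\eqref{perp} has an exponentially growing solution. If $N\to\infty$ with $a$ fixed and $\overline\tau\to\mu_\tau>0$, the lower limit of the largest growth rate is at least $a\mu_\tau/2$.}
\medskip

The proof uses Poisson's formula in the manner of the sensitivity integrals of control theory \cite{FL}. Put $n=N-1$, $m=\sqrt a\,\overline\tau$ and $s^2=a\overline{\tau^2}$, so that $\eta=s^2/m^2\ge1$. Modes proportional to $e^{\sqrt a\lambda t}$ correspond to zeros of $\det M(\lambda)$, where
\begin{equation}
M=p(\lambda)I-E,\qquad p(\lambda)=\lambda^2-m\lambda+1,\qquad E_{jl}=\frac1Ne^{-\sqrt a\lambda\tau_{jl}} .
\end{equation}
For real $\lambda$ the matrix $M$ is real and symmetric, and it is positive definite for large $\lambda>0$. Since $\tr(M\Pi)=(1-s^2/2)\lambda^2+O(\lambda^3)$, there is a positive root if $s^2>2$. We may therefore assume $m\le s\le\sqrt2$. The roots $\lambda_\pm$ of $p$ then have modulus one and real part $m/2$.

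Write $E=\Pi-\lambda Z(\lambda)$ and $z=\tr(Z\Pi)$. The matrix $Z$ is entire and has zero diagonal. For $\re\lambda\ge0$ we have $|Z_{jl}|\le N^{-1}\min(\sqrt a\,\tau_{jl},2/|\lambda|)$, and so $\|Z\|_F\le s$ and $|z|\le m$. The function
\begin{equation}\label{gdef}
g(\lambda)=\frac{\det M(\lambda)}{\lambda(\lambda+m)\,p(-\lambda)^n}
=\frac{\lambda-m}{\lambda+m}\left(\frac{p(\lambda)}{p(-\lambda)}\right)^{n}\det(I+Y),
\qquad Y=Z\left(\frac{\Pi}{\lambda-m}+\frac{\lambda P}{p(\lambda)}\right),
\end{equation}
is analytic in the closed right half plane, because $\det M(0)=0$. At infinity in that half plane, $Y=O(\lambda^{-2})$ and $g=1-2Nm/\lambda+O(\lambda^{-2})$.

Suppose that $g$ has no zero with $\re\lambda>0$. Then $\ln|g|$ is the Poisson integral of its boundary values, which are even in the frequency $\omega$. Evaluating this integral as $\lambda\to+\infty$ and at $\lambda_+$ gives
\begin{equation}\label{poisson}
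\frac1\pi\int_{-\infty}^\infty\ln|g(i\omega)|\,d\omega=-2Nm,\qquad
\ln|g(\lambda_+)|=\frac1\pi\int_{-\infty}^\infty W(\omega)\ln|g(i\omega)|\,d\omega ,
\end{equation}
where $W=m(1+\omega^2)/(2|p(i\omega)|^2)$ has integral $\pi$. As $m^2\le2$,
\[
mW\le\frac{1+\omega^2}{1+\omega^4}\le\frac{1+\sqrt2}{2}<1.21 .
\]

On the imaginary axis $|g|=|\det(I+Y)|$. Applying $\ln u\le u-1$ to the squared singular values of $I+Y$ yields
\[
\ln|g|\le\psi\equiv\re\tr Y+\tfrac12\|Y\|_F^2 .
\]
Since $\tr Z=0$, we have $\tr Y=z\,\{(\lambda-m)^{-1}-\lambda/p\}$. Both $|\lambda-m|$ and $|p/\lambda|$ are at least $m$ on the axis, so $\psi\ge-2$. Closing the contour to the right, and using $z(m)>0$ and $|p'(\lambda_\pm)|=\sqrt{4-m^2}\ge\sqrt2$, we find
\[
\frac1\pi\int\re\tr Y\,d\omega=2\re\Big(-z(m)+\sum_\pm\frac{\lambda_\pm z(\lambda_\pm)}{p'(\lambda_\pm)}\Big)\le2\sqrt2\,m .
\]
Also $\|Y\|_F^2\le s^2(|\lambda-m|^{-2}+|\lambda/p|^2)$, and each of the two terms in parentheses has integral $\pi/m$. Hence $\pi^{-1}\int\psi\,d\omega\le(2\sqrt2+\eta)m$. Inserting $\ln|g|=\psi-(\psi-\ln|g|)$ into the second of Eqs.~\eqref{poisson} and using the first, we obtain
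\begin{equation}\label{lower}
\ln|g(\lambda_+)|\ge-2-1.21\,(2N+2\sqrt2+\eta).
\end{equation}

On the other hand, $M(\lambda_+)=\lambda_+\{(\lambda_+-m)\Pi+Z\}$ with $|\lambda_+-m|=1$. In an orthonormal basis that begins with a constant vector, the first column of this matrix has norm at most $1+s$. The squared norms of the other $n$ columns sum to at most $s^2$. Hadamard's inequality, together with $|p(-\lambda_+)|=2m$ and $|\lambda_++m|\ge1$, gives
\begin{equation}\label{upper}
|g(\lambda_+)|\le(1+\sqrt2)\Big(\frac{\eta}{4n}\Big)^{n/2}.
\end{equation}
Equations \eqref{lower} and \eqref{upper} require
\[
\frac12\ln\frac{4n}{\eta}\le2.42+\frac{8.73+1.21\eta}{n}.
\]
For $n\ge50\eta$ the left side exceeds $2.64$ and the right side is below $2.62$. This contradiction proves the first claim.

For the second claim, let $m_\infty=\sqrt a\mu_\tau$ and let $p_\infty$ be the limit of $p$. Suppose that, along a subsequence, $\det M$ has no zeros in a half plane $\re\lambda>b$ with $0<b<m_\infty/2$. Its $N$th root, chosen positive on the real axis, is analytic there. Since $\|E\|_F\le1$, this root is bounded by $|p|+1$ and converges to $p_\infty$ for all large real $\lambda$. By Vitali's theorem it converges to $p_\infty$ throughout the half plane. But $p_\infty$ has a zero of real part at least $m_\infty/2$, contrary to Hurwitz's theorem. This completes the proof of Result 1.

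For $N=150$, the size simulated in Ref.~\cite{MLS}, Result 1 covers every set of delays whose standard deviation is at most $1.4$ times its mean. The simulations there that produced a rigid flock began with all positions and velocities on one line. Equation \eqref{model} preserves this property, so the growing modes were not excited.

We now ask what the swarm does instead. At large $a$, the region $a\mu_\tau<1$ consists of delays of order $1/a$. We therefore write $\tau_{jl}=k_{jl}/a$, where the $k_{jl}$ with $j<l$ are independent and identically distributed, with finite variance and mean
\[
\kappa=a\mu_\tau>0 .
\]
With $\bv_j=\dot\br_j$, $\bV=\dot\bR$ and $\theta=\sqrt a\,t$, define the complex amplitudes
\begin{equation}\label{ampl}
\bw_j=e^{-i\theta}\big(\bv_j-\bV+i\sqrt a\,(\br_j-\bR)\big),\qquad\text{so that}\qquad
\bv_j=\bV+\re(e^{i\theta}\bw_j).
\end{equation}
The state $X=(\bV,\bw_1,\dots,\bw_N)$ lies in the real vector space $\mathcal X$ defined by $\overline\bw=0$. We give it the norm $\|X\|^2=|\bV|^2+\overline{|\bw|^2}$.

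The orbit of particle $j$ about the center of mass is an ellipse, described by the real positive semidefinite $2\times2$ matrix $C_j=\re(\bw_j\bw_j^\dagger)$. The value $C_j=I$ means rotation at unit speed on a circle of radius $a^{-1/2}$, as in the ring state. The value $C_j=4\kappa\,\mathbf n\mathbf n^T$, with $\mathbf n$ a unit normal to $\bV$, means oscillation across the direction of travel with amplitude $2\sqrt{\mu_\tau}$. We call the latter motion weaving.

\medskip\noindent
\textbf{Result 2.} \emph{Let $\kappa\ne1/4$ and $\delta>0$. With probability tending to one as $N\to\infty$, the numbers $k_{jl}$ are such that $\mathcal X$ contains disjoint open sets $\mathcal R$ and $\mathcal W$ with the following properties.}

\emph{(i) The complement of $\mathcal R\cup\mathcal W$ has Lebesgue measure zero. The set $\mathcal R$ is nonempty, and $\mathcal W$ is nonempty if and only if $\kappa<1/4$.}

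\emph{(ii) Given a compact set $\mathcal K\subset\mathcal R\cup\mathcal W$ and a number $L$, there are $a_0$ and $T$ such that the following holds for all $a\ge a_0$. Every solution of Eq.~\eqref{model} with $X(0)\in\mathcal K$, and with speeds at most $L$ in its initial history, satisfies for all $t\ge T$}
\begin{align}
|\bV|^2&<\delta, & \overline{\|C_j-I\|_F^2}&<\delta, &&\text{if }X(0)\in\mathcal R,\label{ring}\\
\big||\bV|^2-(1-3\kappa)\big|&<\delta, & \overline{\|C_j-4\kappa\,\mathbf n\mathbf n^T\|_F^2}&<\delta, &&\text{if }X(0)\in\mathcal W.\label{weave}
\end{align}
\medskip

The proof has four parts. We average Eq.~\eqref{model} to a gradient flow, reduce the potential to a function of the speed, classify the stable critical points, and return to the delay equation for all times.

In the variables \eqref{ampl}, Eq.~\eqref{model} is exactly
\begin{equation}\label{slow}
\dot\bV=\overline\bF,\qquad \dot\bw_j=e^{-i\theta}(\bF_j-\overline\bF),\qquad
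\bF_j=(1-|\bv_j|^2)\bv_j-\frac aN\sum_l\int_{t-\tau_{jl}}^t\bv_l(t')\,dt' .
\end{equation}
Let $K_{jl}=k_{jl}/N$ and $\bF_j^0=(1-|\bv_j|^2)\bv_j-(K\bv)_j$. Let $\langle\cdot\rangle$ denote the average over $\theta$ at fixed $X$, and define the polynomial
\begin{equation}\label{Hdef}
H(X)=\Big\langle\,\overline{(1-|\bv_j|^2)^2+2\,\bv_j\cdot(K\bv)_j}\,\Big\rangle .
\end{equation}
Because $K$ is symmetric, the variation of $H$ is $-4\langle\overline{\bF_j^0\cdot\delta\bv_j}\rangle$. Replacing $\bF$ by $\bF^0$ in Eqs.~\eqref{slow} and averaging over $\theta$ therefore gives
\begin{equation}\label{grad}
\dot X=-\tfrac14\nabla H(X)\qquad\text{on }\mathcal X .
\end{equation}
Since $H\to\infty$ as $\|X\|\to\infty$, the flow $\varphi_t$ of Eq.~\eqref{grad} has bounded forward orbits.

To justify the replacement, fix the $k_{jl}$, a compact set, a time $T$ and a bound $L$. Suppose that $X(t_0)$ is in the compact set and that speeds are at most $L$ on $[t_0-\max\tau_{jl},t_0]$. We claim that for large $a$
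\begin{equation}\label{avg}
\|X(t)-\varphi_{t-t_0}(X(t_0))\|\le c\,a^{-1/2},\qquad t_0\le t\le t_0+T,
\end{equation}
with $c$ independent of $a$ and $t_0$. As long as the left side is at most one, $\bv$, $\bF$ and $\dot X$ are bounded and $\dot\bv=O(\sqrt a)$. The delays are $O(1/a)$, so $\bF-\bF^0=O(a^{-1/2})$, except on an initial interval of length $O(1/a)$ where it is bounded. After the replacement, the vector field differs from its average by finitely many terms $e^{ik\theta}G_k(X)$, with $k\ne0$ and $G_k$ polynomial. Integration by parts shows that their time integrals are $O(a^{-1/2})$. Gronwall's inequality now gives Eq.~\eqref{avg}, and for large $a$ the left side never reaches one. This is the usual argument of first order averaging \cite{SVM}.

The randomness enters only through the operator norm $\epsilon=\|K-\kappa\Pi\|$, which tends to zero in probability. Indeed, split each $k_{jl}-\kappa$ with $j\ne l$ into a bounded centered variable and a centered variable of arbitrarily small variance. The first part contributes a matrix whose fourth power has expected trace $O(1/N)$. The second contributes a matrix whose expected squared Frobenius norm is at most that variance. The diagonal contributes $\kappa/N$. From here on the argument is deterministic.

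We next reduce the potential. Put $x=|\bV|^2$ and $G=(1-x)I-2\bV\bV^T$. Carrying out the average in Eq.~\eqref{Hdef} gives $H=H_0+Q$, where $Q$ is a quadratic form with $|Q|\le2\epsilon\|X\|^2$ and
\begin{equation}
H_0=\overline{h(\bV,C_j)}+2\kappa x,\qquad
h(\bV,C)=(1-x)^2-\tr(GC)+\tfrac18(\tr C)^2+\tfrac14\tr(C^2).
\end{equation}
The function $h$ is strictly convex in $C$, with gradient $S=-G+\frac14(\tr C)I+\frac12C$. Its minimizer $C_*(\bV)$ over $C\succeq0$ is thus the unique solution of
\begin{equation}\label{kkt}
C\succeq0,\qquad S\succeq0,\qquad SC=0 .
\end{equation}
Let $\Phi(x)=h(\bV,C_*)+2\kappa x$. In axes parallel and perpendicular to $\bV$, substitution into Eqs.~\eqref{kkt} verifies that
\begin{equation}\label{table}
\begin{array}{lll}
0\le x\le\frac14: & C_*=\operatorname{diag}(1-4x,\,1), & \Phi=2(1+\kappa)x-5x^2,\\[3pt]
\frac14\le x\le1: & C_*=\operatorname{diag}\big(0,\,\frac43(1-x)\big),\quad & \Phi=\frac13(1-x)^2+2\kappa x,\\[3pt]
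x\ge1: & C_*=0, & \Phi=(1-x)^2+2\kappa x .
\end{array}
\end{equation}
Expanding $h$ about $C_*$ gives
\begin{equation}\label{coerc}
H_0\ge\Phi(x)+\tfrac14\,\overline{\|C_j-C_*(\bV)\|_F^2}.
\end{equation}
The function $\Phi$ is continuously differentiable and always has a strict local minimum at $x=0$, where $C_*=I$. For $\kappa>1/4$ its derivative is positive everywhere. For $\kappa<1/4$ its derivative has exactly two zeros. One is a maximum at $x_b=(1+\kappa)/5<1/4$. The other is a minimum at $x=1-3\kappa>1/4$, where $C_*=4\kappa\,\mathbf n\mathbf n^T$. We write $x_*$ for any of the local minima.

The constraint $\overline\bw=0$ and the disorder could create stable critical points of $H$ that $\Phi$ does not detect. The main step is to exclude them. Consider a sequence with $N\to\infty$ and $\epsilon\to0$, and critical points of $H$ with positive semidefinite Hessians. We show that, along a subsequence,
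\begin{equation}\label{class}
x\to x_*\quad\text{and}\quad H\to\Phi(x_*)\qquad\text{for one of the minima }x_* .
\end{equation}

The identity $X\cdot\nabla H=0$ gives $\langle\overline{|\bv|^4}\rangle\le(1+\epsilon)\langle\overline{|\bv|^2}\rangle$, so $\bV$ and $\overline{|\bw|^4}$ are bounded. Regard $q(\bw)=h(\bV,\re(\bw\bw^\dagger))$ as a function on $\mathbb C^2=\mathbb R^4$. Stationarity in the $\bw_j$ says that $\nabla q(\bw_j)=\Lambda+o(1)$ in mean square over $j$, where $\Lambda$ is the Lagrange multiplier of the constraint. Averaging over $j$ shows that $\Lambda$ is bounded. Since $|\nabla q|\ge|\bw|^3-c|\bw|$, the sixth moment $\overline{|\bw|^6}$ is bounded too.

Pass to a subsequence along which $\bV$ and $\Lambda$ converge and the empirical distribution of the $\bw_j$ converges weakly to a law $\nu$. The moments up to order four also converge. We keep the same symbols for the limits. Then $\nu$ has mean zero, and $\nabla q=\Lambda$ on its support. Moreover $\nabla^2q\succeq0$ on the support. Otherwise we could choose two particles approaching a point of the support at which $\xi$ is a direction of negative curvature, and vary their amplitudes by $\xi$ and $-\xi$. This respects the constraint and gives the second variation $N^{-1}(2\,\xi\cdot\nabla^2q\,\xi+o(1))<0$.

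Now $q(e^{i\phi}\bw)=q(\bw)$, and differentiation gives $\nabla^2q(\bw)\,i\bw=i\nabla q(\bw)$. On the support of $\nu$ it follows that
\begin{equation}
0\le i\bw\cdot\nabla^2q(\bw)\,i\bw=\Lambda\cdot\bw .
\end{equation}
The right side has mean zero under $\nu$, so it vanishes on the support. Positive semidefiniteness then forces $\nabla^2q(\bw)\,i\bw=0$, that is, $\Lambda=0$.

Each point of the support is therefore a critical point of $q$ with positive semidefinite Hessian. It follows that $C=C_*(\bV)$ there, by an argument familiar from factorized semidefinite programming \cite{Journee}. Write $C=BB^T$ with the real $2\times2$ matrix $B=(\re\bw,\im\bw)$. Stationarity reads $SB=0$. If $B$ is invertible, then $S=0$. If not, choose a unit vector $\mathbf e$ with $B\mathbf e=0$. The variation $B+u\,\mathbf y\mathbf e^T$ changes $C$ by $u^2\mathbf y\mathbf y^T$, so $\mathbf y^TS\mathbf y\ge0$ for every $\mathbf y$. In both cases Eqs.~\eqref{kkt} hold.

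Consequently $H\to\Phi(x)$, and stationarity under rescaling of $\bV$ gives $x\Phi'(x)=0$ in the limit. It remains to exclude $x=x_b$ when $\kappa<1/4$. In that case multiply $\bV$ by $\sqrt{1+u}$, and multiply the component of every $\bw_j$ along the limiting $\bV$ by
\[
\left(\frac{1-4x_b(1+u)}{1-4x_b}\right)^{1/2}.
\]
For small $u$ this is a smooth curve in $\mathcal X$. Along it, $H$ and its first two $u$ derivatives converge to those of $\Phi(x_b(1+u))$, because only moments up to order four are involved. The second derivative at $u=0$ tends to $-10x_b^2<0$, which is impossible at a critical point with positive semidefinite Hessian. This proves Eq.~\eqref{class}.

We can now construct $\mathcal R$ and $\mathcal W$. Choose $0<r<1/10$ so that each $x_*$ is the only minimizer of $\Phi$ on $\{x\ge0:|x-x_*|\le r\}$. Choose $0<\gamma<1/10$ so that $\Phi\ge\Phi(x_*)+4\gamma$ where $|x-x_*|=r$. Take both so small that the bounds $|x-x_*|\le r$ and $\overline{\|C_j-C_*(\bV)\|_F^2}\le12\gamma$ imply Eq.~\eqref{ring} or Eq.~\eqref{weave}, respectively, with $\delta/2$ in place of $\delta$. These choices do not depend on $N$. By Sard's theorem, $H$ has a regular value $\ell$ strictly between $\Phi(x_*)+\gamma$ and $\Phi(x_*)+2\gamma$. Define
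\begin{equation}
\mathcal T(x_*)=\{X\in\mathcal X:\ |x-x_*|\le r,\ H(X)\le\ell\}.
\end{equation}

Jensen's inequality gives $H_0\ge(1-x-\frac12\overline{|\bw|^2})^2$. For $\epsilon\le1$ the set $\{H\le1\}$, which contains $\mathcal T$, thus lies in a ball whose radius does not depend on $N$. For small $\epsilon$ we have $|Q|<\gamma$ on this ball. Equation \eqref{coerc} then shows that on $\mathcal T$
\[
|x-x_*|<r,\qquad \overline{\|C_j-C_*(\bV)\|_F^2}\le12\gamma .
\]
Hence the boundary of the compact set $\mathcal T$ lies in the regular level $H=\ell$, and $\varphi_t$ maps $\mathcal T$ into its interior for every $t>0$. The interior is nonempty, since it contains the state with $x=x_*$ and $\bw_j=e^{2\pi ij/N}\bw_0$, where $\re(\bw_0\bw_0^\dagger)=C_*(\bV)$.

Let $\mathcal R$ be the set of states whose orbit under $\varphi_t$ enters the interior of $\mathcal T(0)$. Define $\mathcal W$ in the same way from $\mathcal T(1-3\kappa)$ if $\kappa<1/4$, and let it be empty otherwise. These sets are open and disjoint. By Eq.~\eqref{class}, for $N$ large and $\epsilon$ small they contain every critical point with positive semidefinite Hessian.

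Two published theorems now apply. Every bounded orbit of an analytic gradient flow converges to a single critical point \cite{Loj}. For a $C^1$ map with nowhere vanishing Jacobian determinant, the points whose iterates converge to a fixed point with an eigenvalue of modulus greater than one form a null set \cite{Lee}. Applying the second theorem to $\varphi_1$, we see that almost every orbit converges to a critical point with positive semidefinite Hessian. This proves (i).

For (ii), compactness provides $T\ge1$ such that $\varphi_T$ maps $\mathcal K$ into the interiors of the sets $\mathcal T$. By Eq.~\eqref{avg}, the true state $X(T)$ lies in the corresponding $\mathcal T$ when $a$ is large. The set $\varphi_1(\mathcal T)$ is at a positive distance from the complement of $\mathcal T$. We may thus apply Eq.~\eqref{avg} on $[T,T+1]$, $[T+1,T+2]$, and so on. The constant is the same at every step, since $X$ stays in one bounded set and this also bounds the past speeds. By induction, $X$ is in $\mathcal T$ at the end of each interval and within $O(a^{-1/2})$ of $\mathcal T$ in between. This gives Eqs.~\eqref{ring} and \eqref{weave} for all $t\ge T$ and completes the proof of Result 2.

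The same construction shows where the unstable rigid flock goes. By Eq.~\eqref{rigid} it has $\bw_j=O(a^{-1/2})$, so its value of $H$ is close to $2\kappa-\kappa^2$. This is below the barrier $\Phi(x_b)=(1+\kappa)^2/5$ when $\kappa<(4-\sqrt{10})/6\approx0.14$. In that range the flow \eqref{grad} cannot carry nearby states across $x=x_b$, and almost all of them belong to $\mathcal W$. For $1/4<\kappa<1$, almost all nearby states belong to $\mathcal R$, although the mean field predicts a stable flock there at large $a$.

Weaving is not confined to strong coupling. Consider an infinite swarm with labels $\phi\in[0,1)$ and delay distribution $\rho$. We replace the sum in Eq.~\eqref{model} by its expectation but keep the individual positions:
\begin{equation}\label{inf}
\ddot\br_\phi=(1-|\dot\br_\phi|^2)\dot\br_\phi-a\Big(\br_\phi-\int_0^\infty\bR(t-\tau)\,\rho(d\tau)\Big),\qquad \bR=\int_0^1\br_\phi\,d\phi .
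\end{equation}

\medskip\noindent
\textbf{Result 3.} \emph{For every $a>0$ and all sufficiently small $\mu_\tau>0$, Eq.~\eqref{inf} has a solution with $\bR=\bV t$ in which the particles oscillate periodically about $\bR$, to leading order across $\bV$. It depends on $\rho$ only through $\mu_\tau$, and at fixed $a$}
\begin{equation}\label{slope}
|\bV|^2=1-\Big(3a+\frac{32}{9}\Big)\mu_\tau+O(\mu_\tau^2).
\end{equation}
\medskip

Let $\bz$ have period $T_0$, and let $\langle\cdot\rangle$ now denote the average over a period. Then $\br_\phi=\bV(t-\mu_\tau)+\bz(t+\phi T_0)$ solves Eq.~\eqref{inf}, with $\bR=\bV t$, provided that
\begin{equation}\label{zeta}
\ddot\bz+a\bz=\chi\,(\bV+\dot\bz),\qquad \chi=1-|\bV+\dot\bz|^2,\qquad \langle\bz\rangle=\mu_\tau\bV .
\end{equation}
The delays appear only in the last condition. Take $\bV=(\sqrt{1-\beta},0)$. The equilibrium of the differential equation has characteristic polynomials $\lambda^2+(2-3\beta)\lambda+a$ along $\bV$ and $\lambda^2-\beta\lambda+a$ across it. At $\beta=0$ a simple pair of roots crosses the imaginary axis with nonzero speed, and the other two roots are stable.

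The Hopf theorem \cite{Kuznetsov} gives a locally unique smooth family of periodic orbits. We parametrize it by the amplitude $b$ of the first harmonic of $\dot\zeta_2$. The parameter $\beta$, the period and all time averages are even in $b$. By uniqueness, the reflection $\zeta_2\to-\zeta_2$ acts as a shift by half a period, so $\langle\zeta_2\rangle=0$. With $\theta=2\pi t/T_0$,
\[
\dot\zeta_2=b\cos\theta+O(b^3),\qquad
\dot\zeta_1=\re(u_2e^{2i\theta})+O(b^4),\qquad
\chi=\chi_0+\re(\chi_2e^{2i\theta})+O(b^4),
\]
where $u_2$, $\chi_0$ and $\chi_2$ are $O(b^2)$. The next relations hold up to $O(b^4)$. The definition of $\chi$ gives $\chi_0=\beta-b^2/2$ and $\chi_2=-2u_2-b^2/2$. The second harmonic of the parallel equation gives $\chi_2=\frac32i\sqrt a\,u_2$, so
\[
\re\chi_2=-\frac{b^2}{2}\,\frac{9a}{9a+16}.
\]
Multiplying the transverse equation by $\dot\zeta_2$ and averaging gives $\langle\chi\dot\zeta_2^2\rangle=0$, whence $\chi_0=-\frac12\re\chi_2$. Finally, the mean of the parallel equation turns the last of Eqs.~\eqref{zeta} into $a\mu_\tau=\chi_0$. By the implicit function theorem this condition has a solution $b^2=4(a+16/9)\mu_\tau+O(\mu_\tau^2)$ for every small $\mu_\tau>0$. Then $\beta=a\mu_\tau+b^2/2+O(\mu_\tau^2)$, which is Eq.~\eqref{slope}. For large $a$, its coefficient $3a$ agrees with Result 2.

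In summary, the rigid flock of mean field theory is unstable in the full system at every coupling once $N-1\ge50\,\overline{\tau^2}/\overline\tau^{\,2}$. At strong coupling, a large swarm that keeps traveling does so by weaving, for almost all initial states. Its speed depends on the mean delay alone, as proposed in Ref.~\cite{MLS}, but the law is $|\bV|^2=1-3a\mu_\tau$ rather than $1-a\mu_\tau$. The flock ends with a jump from speed $1/2$ at $a\mu_\tau=1/4$, rather than slowing continuously to rest at $a\mu_\tau=1$. The coupling $a_0$ in Result 2 is not explicit, and it depends on $N$, the $k_{jl}$ and the initial data. Result 3 asserts existence only. The stability and threshold of the weaving flock at moderate coupling remain open.

\end{document}
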